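\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\nm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\title{Optimal Well-Posedness for\\ Derivative Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $i\partial_tu+\Delta u=P(u,\bar u,\partial_xu,\partial_x\bar u)$ on the line, where $P$ is a polynomial with no terms of degree less than three. We prove local well-posedness in $H^s$ for data of any size when $s\ge s(P)$, an explicit exponent determined by the degree and the number of derivatives of each monomial. For cubic terms with one, two or three derivatives the exponent is $\frac12$, $1$ or $\frac32$, and for quartic terms it is $\frac14$, $\frac34$ or $\frac54$. Small solutions are global and scatter at the same regularity if $P$ has no cubic term and every quartic term contains a derivative. For generic coefficients, neither the exponent nor the condition for global existence can be relaxed without losing the smoothness of the flow.
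\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
i\partial_tu+\Delta u=P(u,\bar u,\partial_xu,\partial_x\bar u),\\
u(0)=u_0\in H^s(\R),
\end{cases}
\end{equation}
for a complex-valued function $u$, with
\begin{equation}\label{poly}
P(z_1,z_2,z_3,z_4)=\sum_{d\le|\alpha|\le l}C_\alpha z^\alpha,\qquad d\ge3 .
\end{equation}
Kenig, Ponce and Vega \cite{KPV} solved \eqref{eq} locally for small data in $H^{7/2}$. Pornnopparath \cite{Por}, whose paper is our starting point, reached small data in $H^{3/2}$, and in $H^{1/2}$ when each term has one derivative. For $d\ge5$ that paper gives global solutions when $s>\frac32$, respectively $s>\frac12$. It also reaches the critical space for $P=\partial_xQ(u,\bar u)$ with $Q$ homogeneous of degree at least five. When each term has at most two derivatives, the quasilinear theory of Ifrim and Tataru \cite{IT} covers small data with $s>1$; the endpoint and large data are left open there.

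The general results for large data need more regularity. Hayashi and Ozawa \cite{HO} assume $s\ge3$, Kondo and Okamoto \cite{KO} assume $s>\frac52$, and Marzuola, Metcalfe and Tataru \cite{MMT} assume $s>2$ when there are at most two derivatives. The last two papers treat wider classes of equations.

More is known for particular nonlinearities. For $i|u|^p\partial_xu$ there is a local theory \cite{Hao,San} and a scattering theory \cite{BWX} in $H^{1/2}$. For $\partial_x(\bar u^d)$ one can go down to the scaling exponent \cite{Gru,Hir}. Wang \cite{Wang} constructed small global solutions in critical Besov spaces for nonlinearities of high degree.

We say that a monomial has \emph{type} $(m,k)$ if it has degree $m$ and exactly $k$ of its factors are differentiated. Define $s(m,k)$ by the table
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
 &k=0&k=1&k=2&k\ge3\\ \hline
m=3&0&\frac12&1&\frac32\\
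m\ge4&\max\{0,\frac12-\frac2{m-1}\}&\max\{\frac14,\frac12-\frac1{m-1}\}&\frac34&\max\{\frac54,\frac32-\frac1{k-1}\}
\end{array}
\]
and let $s(P)$ be the largest value of $s(m,k)$ among the monomials of $P$. Our first result has no smallness assumption.

\begin{theorem}\label{T1}
Let $s\ge s(P)$ and $\phi\in H^s(\R)$. There are $T>0$ and a neighborhood of $\phi$ in $H^s$ such that, for every $u_0$ in this neighborhood, \eqref{eq} has a unique solution
\[u\in X^s([-T,T])\subset C([-T,T];H^s).\]
The map $u_0\mapsto u$ is real analytic, and in particular locally Lipschitz. If $s>s(P)$, then $T$ can be bounded below in terms of $\nm\phi_{H^s}$.
\end{theorem}

\noindent\emph{Remark.} The space $X^s$ and the meaning of the equation in it are given in Section \ref{S4}.

\medskip
This removes the smallness assumption from the local theorem of \cite{Por}. It also lowers the exponent $\frac32$ unless $P$ contains a cubic term with three derivatives, and it lowers the exponent $\frac12$ whenever $d\ge4$. For semilinear polynomial equations it includes both cases left open in \cite{IT}. The global result holds in the same range, and it admits quartic terms.

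\begin{theorem}\label{T2}
Suppose that $d\ge4$ and that every quartic monomial of $P$ contains a derivative. Let $s\ge s(P)$. There is $\varepsilon>0$ such that, if $u_0\in H^s$ and $\nm{u_0}_{H^{s(P)}}<\varepsilon$, the solution of \eqref{eq} is global and belongs to $X^s(\R)$. It depends analytically on $u_0$, and $e^{-it\Delta}u(t)$ converges in $H^s$ as $t\to\pm\infty$.
\end{theorem}

For instance, every homogeneous nonlinearity with one derivative and degree at least five is covered at its scaling exponent, whether or not it is in divergence form. For type $(4,1)$ the exponent $\frac14$ is larger than the scaling exponent $\frac16$. The next theorem shows that this and the other entries of the table are forced. Put
\[
\mathsf M_{m,0}=\bar u\,u^{m-1},\qquad \mathsf M_{m,k}=\bar u_x\,u_x^{k-1}u^{m-k}\quad(1\le k\le m).
\]
We say that the flow is $C^m$ in $H^s$ on a time interval $J$ if there is a $C^m$ map from a neighborhood of $0$ in $H^s$ into $C_b(J;H^s)$ which, for $H^\infty$ data, agrees with the solution of Theorem \ref{T1} as long as that solution exists.

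\begin{theorem}\label{T3}
Let $P$ be as in \eqref{poly}, possibly zero, and consider the nonlinearity $P+c\,\mathsf M_{m,k}$. Each of the following holds for all $c\in\mathbb C$ with at most one exception.
\begin{itemize}
\item[(A)] If $(m,k)\ne(4,0)$ and $s<s(m,k)$, the flow is not $C^m$ in $H^s$ on any interval $[0,T]$.
\item[(B)] If $m=3$ or $(m,k)=(4,0)$, and $s\in\R$, the flow is not $C^m$ in $H^s$ on $[0,\infty)$.
\end{itemize}
\end{theorem}

The excluded entry $s(4,0)$ does not affect $s(P)$ once $P$ contains a derivative. Theorem \ref{T3} is a statement about smooth dependence and generic coefficients. We do not prove discontinuity of the flow, and special equations can behave better. The integrable equation with $P=i\partial_x(|u|^2u)$ is an example. It is well-posed in $H^{1/2}$ \cite{Tak} and its flow is not uniformly continuous below $H^{1/2}$ \cite{BL}, yet the flow extends continuously to $L^2$ \cite{HKNV}.

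The proofs use a space $S$ in which the bilinear $L^2$ estimate holds without loss, both for solutions and for test functions. Bejenaru \cite{Bej} recently built a space with this property in dimensions two and higher by a different method. Ours combines the $V^2$ theory of \cite{KT,HHK} with an interaction identity of the kind found in \cite{PV}; such identities are used for rough solutions in \cite{IT,TZ}. Quartic terms are controlled because five waves cannot interact at a single nonzero frequency, a fact also used in \cite{IT}. For large data we separate the low frequencies, as in \cite{BT}, and invert the linearized equation with a gauge factor, as in \cite{HO}. The lower bounds follow Bourgain's method \cite{Bou} of testing a Picard iterate.

Section \ref{S2} contains two preliminary estimates. In Section \ref{S3} we define $S$ and prove its linear and bilinear estimates. The multilinear estimate and Theorem \ref{T1} are proved in Section \ref{S4}, and Theorems \ref{T2} and \ref{T3} in Sections \ref{S5} and \ref{S6}.

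\medskip
\noindent\textbf{Notations.} We write
\[L=i\partial_t+\Delta,\qquad \I F(t)=-i\int_0^te^{i(t-t')\Delta}F(t')\,dt'.\]
The $L^p$ norm of a function of $(t,x)$ is taken over $\R^2$, and $f^\pm$ stands for $f$ or $\bar f$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$, and the function is \emph{band-limited} if its spectrum is bounded.

Fix a smooth even function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $r>0$, $P_{\le r}$ has symbol $\chi(\xi/r)$ and $P_{>r}=1-P_{\le r}$. The letters $M,N,\lambda$ range over $\{1,2,4,\dots\}$. We put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. For a compact interval $I$ with center $c_I$, $P_I$ has symbol $\chi(4(\xi-c_I)/|I|)$, and $2I$ is the concentric double of $I$. Finally, $Q_{<\mu}$ has space-time symbol $\chi((\tau+\xi^2)/\mu)$ and $Q_{\ge\mu}=1-Q_{<\mu}$. Implicit constants may depend on $P$ and $s$.

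\section{Preliminary Results}\label{S2}

\subsection{Strichartz estimates}
For $U:\R\to L^2$ let
\[\Var(U)=\sup_{t_0<\dots<t_n}\Big(\sum_j\nm{U(t_{j+1})-U(t_j)}_{L^2}^2\Big)^{1/2}.\]
We quote the Strichartz estimate together with its extension by the embedding $V^2\subset U^6$; see \cite{KT} and \cite[Section 2]{HHK}.

\begin{lemma}\label{str}
We have $\nm{e^{it\Delta}f}_{L^6}\lesssim\nm f_{L^2}$. If $U$ is continuous, $U(0)=0$ and $\Var(U)<\infty$, then $U$ has limits at $\pm\infty$ and $\nm{e^{it\Delta}U(t)}_{L^6}\lesssim\Var(U)$.
\end{lemma}

\subsection{An interaction estimate}
For a band-limited $u\in C(\R;L^2)$ with $Lu\in L^1_{\rm loc}(\R;L^2)$, put
\[\mathfrak m(u)=\nm u_{L^\infty_tL^2_x}^2+\nm{u\,Lu}_{L^1}.\]
Let $\mathcal E_I$ be the set of such $u$ with spectrum in $I$ and $\mathfrak m(u)\le1$.

\begin{lemma}\label{cross}
Let $u\in\mathcal E_I$. Suppose that $w\in\mathcal E_{I'}$, or that $w$ is a real function of $x$ alone with spectrum in $I'$ and $\nm w_{L^2_x}\le1$. Then
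\[\dist(I,I')\,\nm{uw}_{L^2}^2\lesssim1 .\]
\end{lemma}

\begin{proof}
We have $\partial_t|u|^2=-2\partial_x\im(\bar uu_x)+2\im(\bar uLu)$. The same identity holds for $w$; in the second case it holds with the last term omitted. The quantity
\[K(t)=\iint_{x>y}|u(t,x)|^2|w(t,y)|^2\,dx\,dy\]
lies in $[0,1]$ and satisfies
\[K'=2\int\big(\im(\bar uu_x)|w|^2-|u|^2\im(\bar ww_x)\big)\,dx+e,\qquad\nm e_{L^1_t}\le4 .\]
With $h=u\bar w$, the integral equals $\im\int\bar hh_x\,dx=\int\xi|\hat h|^2\,d\xi$. If $I$ and $I'$ are disjoint, the spectrum of $h$ lies on one side of the origin, at distance at least $\dist(I,I')$ from it. Integrating in $t$ proves the lemma.
\end{proof}

\section{The main linear estimate}\label{S3}

Call a bounded measurable function $V(t,x)\ge0$ \emph{$I$-admissible} if $\nm{Vu}_{L^2}\le1$ for all $u\in\mathcal E_I$. This class is invariant under translations in $t$ and $x$. Put
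\[[v]_I=\sup\{\nm{Vv}_{L^2}:V\text{ is $I$-admissible}\},\qquad D_hv(t)=\frac{v(t)-e^{-ih\Delta}v(t+h)}{h^{1/2}} .\]
By definition, $[v]_I\le\mathfrak m(v)^{1/2}$ when $v$ has spectrum in $I$. We define
\begin{align*}
\nm v_S&=\max\Big\{\nm v_{L^\infty_tL^2_x},\ \nm v_{L^6},\ \sup_{h>0}\nm{D_hv}_{L^2},\ \sup_I\,[P_Iv]_I\Big\},\\
\nm F_{S'}&=\sup\Big\{\Big|\iint F\bar v\Big|:\nm v_S\le1\Big\},\qquad F\in L^1_tL^2_x .
\end{align*}
The norm of $S$ is translation invariant, so convolution with an integrable kernel, in $x$ or in $(t,x)$, is bounded on $S$. By Fatou's lemma, the norm is lower semicontinuous under convergence in $C_{\rm loc}(\R;L^2)$. Multiplication by the indicator $1_J(t)$ of an interval is uniformly bounded on $S$, because $\nm{D_h(1_Jv)}_{L^2}\le\nm{D_hv}_{L^2}+2\nm v_{L^\infty_tL^2_x}$.

\begin{theorem}\label{lin}
For $f\in L^2$ and $F\in L^1_tL^2_x$,
\[\nm{e^{it\Delta}f}_S\lesssim\nm f_{L^2},\qquad\nm{\I F}_S+\Var(e^{-it\Delta}\I F)\lesssim\nm F_{S'} .\]
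\end{theorem}

\begin{proof}
\emph{Step 1.} Let $v=\sum_j1_{J_j}(t)e^{it\Delta}f_j$, with finitely many disjoint intervals $J_j$. We claim that $\nm v_S^2\lesssim\sum_j\nm{f_j}_{L^2}^2$. For the first two norms this follows from Lemma \ref{str}. For the third, $D_hv(t)$ vanishes if $t$ and $t+h$ lie in the same interval, and the set of $t$ for which exactly one of them lies in $J_j$ has measure at most $2h$. For the fourth,
\[\nm{VP_Iv}_{L^2}^2\le\sum_j\nm{VP_Ie^{it\Delta}f_j}_{L^2}^2\le\sum_j\nm{f_j}_{L^2}^2\]
for every $I$-admissible $V$. The claim contains the first estimate of the theorem.

\emph{Step 2.} Let $\nm F_{S'}\le1$ and $U=e^{-it\Delta}\I F$. Testing $F$ against the functions of Step 1 gives $\Var(U)\lesssim1$. This bounds $\I F$ in $L^\infty_tL^2_x$ and, by Lemma \ref{str}, in $L^6$. Also
\[\nm{D_h\I F}_{L^2}^2=\frac1h\int_0^h\sum_{n\in\mathbb Z}\nm{U(t+(n+1)h)-U(t+nh)}_{L^2}^2\,dt\le\Var(U)^2 .\]

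\emph{Step 3.} It remains to bound $[P_I\I F]_I$. Let $\mathcal A$ consist of those $F\in L^1_tL^2_x$ that satisfy one of the following conditions, where $g\in L^1_tL^2_x$ and $\nm g_{L^2}\le1$:
\begin{itemize}
\item[(a)] $\nm F_{L^1_tL^2_x}\le1$;
\item[(b)] $\nm F_{L^{6/5}}\le1$;
\item[(c)] $F=D_h^*g=h^{-1/2}\big(g(t)-e^{ih\Delta}g(t-h)\big)$;
\item[(d)] $F=P_{I'}(Vg)$, with $V$ an $I'$-admissible function.
\end{itemize}
The polar of $\mathcal A$ in $L^\infty_tL^2_x$ is the unit ball of $S$. By the bipolar theorem, $\{\nm F_{S'}\le1\}$ is the closed convex hull of $\mathcal A$ in $L^1_tL^2_x$. Any element of it is a finite convex combination of elements of $\mathcal A$ plus an error of type (a). We may therefore assume $F\in\mathcal A$. Put $u=P_I\I F$. By Step 2, $u$ is bounded in $L^\infty_tL^2_x\cap L^6$.

In cases (a) and (b), H\"older's inequality gives $\mathfrak m(u)\lesssim1$.

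In case (c), let $u_1=-ih^{-1/2}\int_{t-h}^te^{i(t-t')\Delta}P_Ig(t')\,dt'$. Then $u=u_1-e^{it\Delta}u_1(0)$, and
\[\nm{u_1}_{L^\infty_tL^2_x}\le1,\qquad\nm{u_1}_{L^2}\le h^{1/2},\qquad\nm{Lu_1}_{L^2}\le2h^{-1/2}.\]
Hence $\mathfrak m(u_1)\lesssim1$ and $[u]_I\lesssim1$.

In case (d), $\mathfrak m(u)$ is finite because $F\in L^1_tL^2_x$, and the spectrum of $u$ lies in $I'$ as well as in $I$. The operator $P_IP_{I'}$ has a uniformly integrable kernel, and all translates of $V$ are $I'$-admissible. Thus
\[\nm{u\,Lu}_{L^1}\lesssim\sup_y\nm{V(t,x-y)u}_{L^2}\nm g_{L^2}\le\mathfrak m(u)^{1/2}.\]
So $\mathfrak m(u)\lesssim1+\mathfrak m(u)^{1/2}$, and again $\mathfrak m(u)\lesssim1$.
\end{proof}

We next collect the estimates satisfied by every element of $S$.

\begin{theorem}\label{bil}
Let $\nm f_S,\nm g_S\le1$ and $r,\mu>0$. The constants below depend only on $C$.
\begin{itemize}
\item[(i)] If the spectra of $f$ and $g$ lie in $[-Cr,Cr]$ and are at distance at least $r/C$ from each other, then $\nm{fg}_{L^2}\lesssim r^{-1/2}$.
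\item[(ii)] If the spectrum of $f$ lies in $\{r/C\le|\xi|\le Cr\}$, then $\nm f_{L^\infty_xL^2_t}\lesssim r^{-1/2}$.
\item[(iii)] We have $\nm{Q_{\ge\mu}f}_{L^2}\lesssim\mu^{-1/2}$. If the spectrum of $f$ lies in $\{\xi^2\le C\mu\}$, then $\nm{Q_{<\mu}f}_S\lesssim1$.
\item[(iv)] Let $g$ have compact support in time and let $W$ be bounded. If\/ $\iint(Q_{<\mu}f)^\pm(Q_{<\mu}g)^\pm W=0$, then
\[\Big|\iint f^\pm g^\pm W\Big|\lesssim\mu^{-1/2}\big(\nm{fW}_{L^2}+\nm{gW}_{L^2}\big)+\mu^{-1}\nm W_{L^\infty}.\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) After cutting $f$ and $g$ into boundedly many pieces, we may assume that their spectra lie in intervals $I,I'$ with $\dist(2I,2I')\gtrsim r$. Then $f=P_{2I}f$, so $[f]_{2I}\lesssim1$, and likewise $[g]_{2I'}\lesssim1$. By Lemma \ref{cross}, a fixed multiple of $r^{1/2}|u|$ is $2I'$-admissible for each $u\in\mathcal E_{2I}$. Hence $r^{1/2}\nm{ug}_{L^2}\lesssim1$ for all such $u$. This says that a fixed multiple of $r^{1/2}|g|$ is $2I$-admissible, and (i) follows.

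(ii) Fix a real $b\in L^2(\R)$ with $b(0)=1$ and with spectrum in a small neighborhood of $0$. Let $w(x)=r^{1/2}b(r(x-x_0))$. Cutting $f$ as above and using the second case of Lemma \ref{cross}, we get $\nm{wf}_{L^2}\lesssim r^{-1/2}$. Bernstein's inequality for $wf$ gives $|f(t,x_0)|\lesssim\nm{wf(t)}_{L^2_x}$.

(iii) The function $Q_{\ge\mu}f$ is the integral in $h$ of $f(t)-e^{ih\Delta}f(t-h)$ against a Schwartz function of width $\mu^{-1}$. This difference has $L^2$ norm at most $|h|^{1/2}$. On $\{\xi^2\le C\mu\}$, the operator $Q_{<\mu}$ is convolution with a uniformly integrable kernel.

(iv) Apply (iii) to the identity
\[fg=(Q_{<\mu}f)(Q_{<\mu}g)+(Q_{\ge\mu}f)g+f(Q_{\ge\mu}g)-(Q_{\ge\mu}f)(Q_{\ge\mu}g).\qedhere\]
\end{proof}

\section{The Proof of Theorem \ref{T1}}\label{S4}

Let $\sigma=s(P)\le s$. For a parameter $0<\vartheta\le1$ put
\[\omega(N)=N^\sigma+\vartheta N^s,\qquad\nm f_{H^\omega}^2=\sum_N\omega(N)^2\nm{P_Nf}_{L^2}^2 .\]
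The ratio $\omega(N)/N^\sigma$ is nondecreasing and $\omega(2N)\le2^s\omega(N)$. All constants below are independent of $\vartheta$. With $Z=L^{3/2}(\R^2)+L^2(\R^2)$, define
\begin{align*}
\nm u_X&=\Big(\sum_N\omega(N)^2\nm{P_Nu}_S^2\Big)^{1/2}+\nm{Lu}_Z,\\
\nm F_Y&=\Big(\sum_N\omega(N)^2\nm{P_NF}_{S'}^2\Big)^{1/2}+\nm F_Z .
\end{align*}
\emph{The two $Z$ terms are included only when $\sigma\in\{\frac34,1\}$}, that is, when the largest number of derivatives in a monomial of $P$ is two.

Let $X$ be the Banach space of $u\in C(\R;H^s)$ with $\nm u_X<\infty$. As a set it does not depend on $\vartheta$, and $P_{\le N}u\to u$ in $X$ for each $u\in X$. Let $X^s(J)$ be the space of restrictions to a time interval $J$. Theorem \ref{lin} gives
\begin{equation}\label{XY}
\nm{e^{it\Delta}f+\I F}_X\lesssim\nm f_{H^\omega}+\nm F_Y .
\end{equation}

\subsection{The multilinear estimate}

Let $m\ge3$ and $M_0\ge M_1\ge\dots\ge M_m$, with $M_0\ge2$. Suppose that $\nm{f_j}_S\le1$, that the spectrum of $f_j$ lies in the support of the symbol of $P_{M_j}$, and that one $f_j$ is supported in a bounded time interval $J$. Put
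\[\Gamma=\iint f_0^\pm f_1^\pm\cdots f_m^\pm,\qquad\delta=\frac1{100m}.\]
Since $\Gamma=0$ unless $M_1\ge M_0/(4m)$, we always assume this inequality. We use Bernstein's bound $\nm{f_j}_{L^\infty}\lesssim M_j^{1/2}$ without comment.

\begin{lemma}\label{forms}
We have
\begin{align}
|\Gamma|&\lesssim M_0^{-1}\prod_{j\ge4}M_j^{1/2}&&\text{if }M_3\le\delta^2M_0,\label{E1}\\
|\Gamma|&\lesssim M_0^{-1/2}\prod_{j\ge5}M_j^{1/2}&&\text{if }m\ge4,\label{E2}\\
|\Gamma|&\lesssim|J|^{1/2}&&\text{if }m=3.\label{E3}
\end{align}
\end{lemma}

\begin{proof}
Cut each $f_j$ into boundedly many pieces with spectra in intervals of length $\delta M_0$. We use the following observation.
\begin{itemize}
\item[($*$)] Let $n\le m$ be even, and let $M_j\le\delta M_0$ for $j>n$. In every nonzero term, one of $f_1,\dots,f_n$ has spectrum at distance at least $\delta M_0$ from that of $f_0$.
\end{itemize}
Otherwise the spectra of $f_0,\dots,f_n$ all lie within $3\delta M_0$ of a point $\xi_*$ with $|\xi_*|\ge M_0/2$. Since $n+1$ is odd, every signed sum of the $m+1$ frequencies has modulus at least $M_0/2-3(m+1)\delta M_0>0$, and the term vanishes.

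For \eqref{E1}, we split $f_0,\dots,f_3$ into two pairs to which Theorem \ref{bil}(i) applies, and put the other factors in $L^\infty$. If $M_2\le\delta M_0$, the pairs are $(f_0,f_2)$ and $(f_1,f_3)$. If $M_2>\delta M_0$, then ($*$) with $n=2$ pairs $f_0$ with one of $f_1,f_2$, and the other is paired with $f_3$.

For \eqref{E2}, suppose first that $m\ge5$ and $M_5>\delta M_0$. Then we put six factors in $L^6$. Otherwise ($*$) with $n=4$ provides one pair, which we put in $L^2$, and the other three of $f_0,\dots,f_4$ go in $L^6$. The remaining factors go in $L^\infty$.

For \eqref{E3}, put one factor in $L^2(J\times\R)$ and three in $L^6$.
\end{proof}

When $m=4$, the proof of \eqref{E2} works for any real $M_0>0$. It needs only that all spectra lie in $\{|\xi|\le2M_0\}$ and that one of them lies in $\{|\xi|\ge M_0/2\}$.

\begin{theorem}\label{multi}
Let $\mathsf M$ be a monomial of $P$ of type $(m,k)$, regarded as an $m$-linear expression. For band-limited $u_1,\dots,u_m\in X$ and a bounded interval $J$,
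\[\nm{1_J\mathsf M(u_1,\dots,u_m)}_Y\le C\prod_{j=1}^m\nm{u_j}_X .\]
The constant depends on $J$ only through an upper bound for $|J|$. It is independent of $J$ if $m\ge5$, or if $m=4$ and $k\ge1$.
\end{theorem}

\begin{proof}
Normalize $\nm{u_j}_X=1$. The $Z$ norm is treated at the end. For the other part of the $Y$ norm, we test against $\sum_NP_Nv^{(N)}$, where $\sum_N\omega(N)^{-2}\nm{v^{(N)}}_S^2\le1$, and attach $1_J$ to the test function. Expand all inputs dyadically and list the $m+1$ factors in order of decreasing frequency; there are finitely many orderings. Let $p$ be the position of the test function and $\mathcal D$ the set of positions of the differentiated factors. Each term is then bounded by a constant times $\kappa|\Gamma|\prod_jc_j(M_j)$, where $\nm{c_j}_{\ell^2}\le1$ and
\[\kappa=\omega(M_p)\prod_{j\ne p}\omega(M_j)^{-1}\prod_{j\in\mathcal D}M_j .\]

\medskip\noindent
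I). \emph{$M_0=1$.} If $m\ge5$, put six factors in $L^6$. If the constant may depend on $|J|$, argue as for \eqref{E3}. There remains the case $m=4$, $k\ge1$. Write the product as a telescoping sum over $r=2,1,\frac12,\dots$, in which one factor carries $P_{\le r}-P_{\le r/2}$ and the others carry $P_{\le r}$ or $P_{\le r/2}$. A derivative contributes a factor $r$ and \eqref{E2} contributes $r^{-1/2}$, so the sum converges.

\medskip
From now on $M_0\ge2$. The properties of $\omega$ and the relation $M_0\sim M_1$ give
\begin{equation}\label{kap}
\kappa\lesssim\Big(\frac{M_p}{M_0}\Big)^{2\sigma}\prod_{j\in\mathcal D}M_j\prod_{j\ge2}M_j^{-\sigma}.
\end{equation}
If $k\ge2$, then $\sigma>\frac12$ and $M_p\prod_{j\in\mathcal D}M_j\le M_0M_1\cdots M_k$. Hence, for every $k$,
\begin{equation}\label{kap2}
\kappa\lesssim M_0\prod_{j\ge2}M_j^{d_j-\sigma},
\end{equation}
where $d_j=1$ for $2\le j\le k$, $d_2=-1$ if $k=0$, and $d_j=0$ otherwise. In all cases $d_2+\dots+d_n=\min(n,k)-1$. Put $M_{m+1}=1$ and, for $3\le n\le m$,
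\begin{equation}\label{gam}
\gamma(n,k)=\frac12+\frac{\min(n,k)-2}{n-1},\qquad E_n=(n-1)\big(\gamma(n,k)-\sigma\big).
\end{equation}
The table shows that $\gamma(n,k)\le s(m,k)$. Equality occurs only if $k\le1$ and $n=m\ge5$, or if $n=k\ge5$. So all the $E_n$ are negative, except that one of them, with $n\ge5$, may vanish. Consequently, for $a=2$ or $a=4$,
\begin{equation}\label{sum}
\sum_{M_a\ge\dots\ge M_m}\ \prod_{n=a}^m\Big(\frac{M_n}{M_{n+1}}\Big)^{E_n}c_n(M_n)\lesssim1,
\end{equation}
where for $a=2$ we take any $E_2<0$. Indeed, if $E_{n_0}=0$, fix all ratios $M_n/M_{n+1}$ with $n\ne n_0$ and sum over $M_{n_0}$ by applying the Cauchy--Schwarz inequality to $c_{n_0-1}c_{n_0}$. The remaining sums are geometric.

\medskip\noindent
II). \emph{$M_3>\delta^2M_0$.} By \eqref{kap2} and either \eqref{E2} or \eqref{E3},
\[\kappa|\Gamma|\lesssim\Big(\frac{M_3}{M_4}\Big)^{E}\prod_{n=4}^m\Big(\frac{M_n}{M_{n+1}}\Big)^{E_n},\qquad
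E=\begin{cases}\min(3,k)-\frac12-2\sigma,&m\ge4,\\ k-2\sigma,&m=3.\end{cases}\]
The table gives $E\le0$. We sum over $M_4,\dots,M_m$ by \eqref{sum}, and over $M_0\sim\dots\sim M_3$ by applying the Cauchy--Schwarz inequality to $c_0c_1$.

\medskip\noindent
III). \emph{$M_3\le\delta^2M_0$, and $k\le1$ or $\sigma>1$.} By \eqref{kap2} and \eqref{E1},
\[\kappa|\Gamma|\lesssim\prod_{n=2}^m\Big(\frac{M_n}{M_{n+1}}\Big)^{E_n},\qquad E_2=\min(2,k)-1-\sigma<0 .\]
We sum as before, using \eqref{sum} with $a=2$.

\medskip\noindent
IV). \emph{$M_3\le\delta^2M_0$, $k=2$ and $\sigma\in\{\frac34,1\}$.} This is the only remaining case. Write
\[N=M_0,\qquad\lambda=M_2,\qquad\Pi=\prod_{j\ge3}M_j^{1/2},\qquad\Theta=\prod_{j\ge3}M_j^{-1/4}.\]
We call a contribution to $\kappa|\Gamma|$ \emph{acceptable} if it is $O\big((\lambda^{-1/4}+(\lambda/N)^{1/4})\Theta\big)$. Such a bound is summable in $M_2,\dots,M_m$, uniformly in $N$. We use \eqref{kap} with $\frac34$ in place of $\sigma$.

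Let $\eta>0$ be a small constant depending on $m$. If $M_3\ge\eta\lambda$ or $\mathcal D\cup\{p\}\ne\{0,1,2\}$, then $M_p\prod_{j\in\mathcal D}M_j\lesssim N^2M_3$. In that case \eqref{E1} gives $\kappa|\Gamma|\lesssim\lambda^{-3/4}M_3^{1/2}\Theta$, which is acceptable. So assume that $M_3<\eta\lambda$ and $\mathcal D\cup\{p\}=\{0,1,2\}$. Then
\begin{equation}\label{kap3}
\kappa\lesssim(M_p/N)^{1/2}N\lambda^{1/4}\,\Theta/\Pi .
\end{equation}

If three real numbers satisfy $\pm x_0\pm x_1\pm x_2=0$, then $|\pm x_0^2\pm x_1^2\pm x_2^2|\ge2\min_{a\ne b}|x_ax_b|$ for every choice of signs. The frequencies $\xi_j$ occurring in $\Gamma$ satisfy such a relation up to an error $O(\eta\lambda)$. For small $\eta$ it follows that $|\sum_j\pm\xi_j^2|\gtrsim N\lambda$. Hence, with $\mu=\eta_0N\lambda$ and a small constant $\eta_0$, the integral vanishes when every $f_j$ is replaced by $Q_{<\mu}f_j$. For $j\ge2$ this replacement preserves the bound in $S$, by Theorem \ref{bil}(iii). We also fix $\eta_1=\min(\delta,\eta_0/8)$.

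For $a\in\{0,1\}$ and $b\in\{0,1,2\}$, H\"older's inequality and Theorem \ref{bil}(i) give
\begin{equation}\label{tri}
\nm{f_af_bf_3\cdots f_m}_{L^2}\le\nm{f_af_3}_{L^2}^{1/2}\nm{f_a}_{L^6}^{1/2}\nm{f_b}_{L^6}\nm{f_3}_{L^\infty}^{1/2}\prod_{j\ge4}\nm{f_j}_{L^\infty}\lesssim N^{-1/4}\Pi .
\end{equation}
Now split $f_2,f_3,\dots,f_m$ in turn by $1=Q_{\ge\mu}+Q_{<\mu}$, stopping at the first $Q_{\ge\mu}$. There are three kinds of terms.

\smallskip
1). \emph{All of $f_2,\dots,f_m$ carry $Q_{<\mu}$.} Apply Theorem \ref{bil}(iv), with $W$ the product of these factors. We have $\nm W_{L^\infty}\lesssim\lambda^{1/2}\Pi$. If $\lambda\le\eta_1N$, then $\nm{f_0W}_{L^2}+\nm{f_1W}_{L^2}\lesssim N^{-1/2}\Pi$, and the term is $O(N^{-1}\lambda^{-1/2}\Pi)$. If $\lambda>\eta_1N$, then \eqref{tri} shows that it is $O(N^{-5/4}\Pi)$. Both bounds are acceptable by \eqref{kap3}.

\smallskip
2). \emph{Some $f_j$ with $j\ge3$ carries $Q_{\ge\mu}$.} We have $\nm{Q_{\ge\mu}f_j}_{L^2_tL^\infty_x}\lesssim\mu^{-1/2}M_j^{1/2}$. By ($*$) with $n=2$, we may put two of the first three factors together in $L^2$ and the third in $L^\infty_tL^2_x$. The term is $O(\mu^{-1/2}N^{-1/2}\Pi)$, which is acceptable.

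\smallskip
3). \emph{$f_2$ carries $Q_{\ge\mu}$.} By \eqref{tri} the term is $O(\mu^{-1/2}N^{-1/4}\Pi)$. It contributes $(M_p/N)^{1/2}(N/\lambda)^{1/4}\Theta$, which is acceptable if $p=2$ or $\lambda>\eta_1N$.

Suppose finally that $p\le1$ and $\lambda\le\eta_1N$. Then $f_2$ comes from $\partial_xu$ for one of the inputs $u$. Here we fix the other frequencies and sum over $\lambda$ \emph{before} taking absolute values. We have
\[\sum_\lambda Q_{\ge\eta_0N\lambda}\,\partial_xP_\lambda u=N^{-1}\mathsf T(Lu),\]
where, with $\psi_\lambda$ the symbol of $P_\lambda$, the multiplier $\mathsf T$ has symbol
\[q(\tau,\xi)=-\sum_\lambda\frac{iN\xi\,\psi_\lambda(\xi)}{\tau+\xi^2}\Big(1-\chi\Big(\frac{\tau+\xi^2}{\eta_0N\lambda}\Big)\Big).\]
On the support of $q$ we have $|\tau+\xi^2|\ge2\xi^2$ and $|\tau|\sim|\tau+\xi^2|\gtrsim N|\xi|$. Thus $|\tau^a\xi^b\partial_\tau^a\partial_\xi^bq|\lesssim1$ for $a,b\in\{0,1\}$. By the Marcinkiewicz multiplier theorem \cite[Chapter IV]{Ste}, $\mathsf T$ is uniformly bounded on $L^{3/2}$ and $L^2$, so $\nm{\mathsf TLu}_Z\lesssim1$.

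The product $f_0f_1f_3\cdots f_m$ has norm $O(\Pi)$ in $L^2$ by \eqref{tri}, and in $L^3$ by the $L^6$ bounds. The other derivative and the weights of these factors contribute $O(N\Theta/\Pi)$. The sum over $\lambda$ is therefore $O(c_0(M_0)c_1(M_1)\Theta)$, which is summable. This finishes case IV.

\medskip\noindent
V). \emph{The $Z$ norm.} Here $k\le2$ and $\sigma\ge\frac34$, so undifferentiated factors are bounded in $S\cap L^\infty$. It suffices to estimate a product $g_1g_2g_3$ in which $g_3$ is undifferentiated. We have
\[\nm{P_Mg_i}_S\lesssim M^{1/4}c_i(M)\quad(i=1,2),\qquad\nm{P_{>M/16}\,g_3}_S\lesssim M^{-3/4}.\]
Consider $P_Mg_1\,P_{M'}g_2\,g_3$, where by symmetry $M'\le M$. If $M\le16$, the $L^6$ bounds put this product in $L^2$. If $M>16$ and $M'\le M/16$, Theorem \ref{bil}(i) bounds its $L^2$ norm by $(M'/M)^{1/4}c_1(M)c_2(M')$. In the remaining case $M'\sim M$, and
\begin{align*}
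\nm{P_Mg_1\,P_{M'}g_2\,P_{\le M/16}\,g_3}_{L^{3/2}}&\le\nm{P_Mg_1\,P_{\le M/16}\,g_3}_{L^2}\nm{P_{M'}g_2}_{L^6}\lesssim c_1(M)c_2(M'),\\
\nm{P_Mg_1\,P_{M'}g_2\,P_{>M/16}\,g_3}_{L^2}&\lesssim M^{-1/4}c_1(M)c_2(M').
\end{align*}
All of these bounds are summable.
\end{proof}

Let $J\ni0$ be a bounded interval. By \eqref{XY} and Theorem \ref{multi}, the map
\[\N_J(u)=\I\big(1_JP(u,\bar u,u_x,\bar u_x)\big)\]
extends from band-limited functions to a continuous real polynomial map on $X$, with bounds that are uniform for $|J|\le2$. The function $\N_J(u)$ depends only on $u|_J$, and $\N_{J'}(u)=\N_J(u)$ on $J'$ when $0\in J'\subset J$. A \emph{solution} on $J$ is a function $u\in X^s(J)$ with $u=e^{it\Delta}u_0+\N_J(u)$ on $J$. Thus the nonlinearity is the distributional limit of its values on $P_{\le N}u$.

\subsection{The linearized equation}

From now on $J=[-T,T]$ and $T$ is small. Let $\beta=\beta(x)$ have all its derivatives in $L^1$, and let $C_\beta$ denote constants controlled by finitely many of the norms $\nm{\partial_x^n\beta}_{L^1}$. Put
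\[A_\beta z=\I(1_J\beta z_x),\qquad\nm\beta_*=\min\big\{\nm\beta_{L^1},\ \nm{P_1\beta}_{L^1}+\nm\beta_{H^{-1/4}}\big\}.\]

\begin{lemma}\label{coef}
The operators $z\mapsto\I(1_J\beta z^\pm)$ and $z\mapsto\I(1_J\beta\bar z_x)$ have norm at most $C_\beta T^{1/4}$ on $X$. Moreover,
\[\nm{A_\beta}_{X\to X}\lesssim\nm\beta_*+C_\beta T^{1/4}.\]
\end{lemma}

\begin{proof}
We may take $z$ band-limited with $\nm z_X=1$. The term $1_J\beta z^\pm$ is at most $C_\beta T^{1/2}$ in $L^1_tH^\omega\cap L^2$, hence in $Y$.

Consider $1_J\beta z_x^\pm$. When the $Z$ norm is present, Theorem \ref{bil}(ii) bounds it by
\[C_\beta\sum_N\min\big(T^{1/2}N^{1/4},N^{-1/4}\big)\lesssim C_\beta T^{1/4}.\]
For the rest of the $Y$ norm, put $\beta^N=P_{\le N/16}\beta$. Since $\beta$ is smooth, the two sums
\[1_J\sum_N(\beta-\beta^N)\,\partial_xP_Nz^\pm,\qquad1_J\sum_{N\le T^{-1/2}}\beta^N\partial_xP_Nz^\pm\]
are at most $C_\beta T^{1/2}$ in $L^1_tH^\omega$. Each remaining term has frequency comparable to $N$. So it suffices to bound $N|\iint\beta^Nf^\pm\bar g|$ uniformly for $N>T^{-1/2}$, where $f$ and $g$ have frequency comparable to $N$, have norm at most one in $S$, and $g$ is supported in $J$. Let $\xi_0,\xi_1$ denote their frequencies. Note that $\beta^N$ has time frequency zero.

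For $\bar f\bar g$ we have $\xi_0^2+\xi_1^2\gtrsim N^2$. Theorem \ref{bil}(iv), with $\mu$ a small multiple of $N^2$, and Theorem \ref{bil}(ii) give the bound $C_\beta N^{-1/2}\le C_\beta T^{1/4}$.

For $f\bar g$, Theorem \ref{bil}(ii) gives the bound $C\nm\beta_{L^1}$. Alternatively, write $\beta^N=\sum_{\lambda\le N/16}P_\lambda\beta$. The term $\lambda=1$ is $O(\nm{P_1\beta}_{L^1})$. For $\lambda\ge2$ we have $|\xi_0^2-\xi_1^2|\gtrsim N\lambda$, and parts (iv) and (ii) give
\[N\Big((N\lambda)^{-1/2}N^{-1/2}\nm{P_\lambda\beta}_{L^2}+(N\lambda)^{-1}\nm{P_\lambda\beta}_{L^\infty}\Big)\lesssim\lambda^{-1/2}\nm{P_\lambda\beta}_{L^2}.\]
The sum over $\lambda$ is $O(\nm\beta_{H^{-1/4}})$.
\end{proof}

Let $w_0$ have spectrum in $[-2\Lambda,2\Lambda]$, with $\nm{w_0}_{H^\omega}\le R$ and $R\ge1$. Put
\[w=e^{it\Delta}w_0+\I(1_Jw_0''),\]
so that $w(t)=w_0$ for $t\in J$. Estimating the forcing terms in $L^1_tH^\omega\cap L^2$, we get
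\begin{equation}\label{wsmall}
\nm{w-e^{it\Delta}w_0}_X+\nm{\N_J(w)}_X\le C(R,\Lambda)T^{1/2}.
\end{equation}
The point of the next lemma is that the bound on the inverse does not depend on $\Lambda$.

\begin{lemma}\label{inv}
If $T\le T(R,\Lambda)$, then $1-D\N_J(w)$ is invertible on $X$ and its inverse has norm at most $C(R)$.
\end{lemma}

\begin{proof}
Let
\[a=(\partial_{z_3}P)(w_0,\bar w_0,w_0',\bar w_0'),\qquad G(x)=\exp\Big(\frac12\int_{-\infty}^xa(y)\,dy\Big).\]
All first derivatives of $P$ vanish to second order at the origin. Their values on $w_0$ therefore have all derivatives in $L^1$, with bounds $C(R,\Lambda)$. By Lemma \ref{coef}, $D\N_J(w)-A_a$ has norm at most $C(R,\Lambda)T^{1/4}$. It suffices to invert $1-A_a$.

We first show that
\begin{equation}\label{star}
\nm a_*+\nm{aG}_*+\nm{a/G}_*\le C(R).
\end{equation}
Suppose that $\sigma\ne\frac34$. A monomial of type $(m,k)$ with $k\ge1$ contributes to $a$ terms of size $|w_0'|^{k-1}|w_0|^{m-k}$. These are bounded in $L^1$ by $C(R)$. For $k=1$ we use $H^\sigma\subset L^{m-1}$. For $k=2$ we have $\sigma\ge1$, and we use $w_0'\in L^2$ and $w_0\in L^2\cap L^\infty$. For $k\ge3$ we use $H^{\sigma-1}\subset L^{k-1}$ and $w_0\in L^\infty$. Hence $\nm a_{L^1}+\nm{G^{\pm1}}_{L^\infty}\le C(R)$, and \eqref{star} follows.

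If $\sigma=\frac34$, each term of $a$ is a product $gh$ with $\nm g_{H^{3/4}}+\nm h_{H^{-1/4}}\le C(R)$. We have
\begin{equation}\label{prod}
\nm{P_1(gh)}_{L^1}+\nm{gh}_{H^{-1/4}}\lesssim\nm g_{H^{3/4}}\nm h_{H^{-1/4}}.
\end{equation}
For the first norm, only comparable dyadic pieces of $g$ and $h$ contribute. The second is the usual Sobolev product estimate. Splitting $a=P_1a+P_{>1}a$, we get $G=e^{\theta_1+\theta_2}$ with $\nm{\theta_1}_{W^{1,\infty}}+\nm{\theta_2}_{H^{3/4}}\le C(R)$. Since $H^{3/4}$ is an algebra, multiplication by $G^{\pm1}$ has norm at most $C(R)$ on it. Applying \eqref{prod} to $(G^{\pm1}g)h$ gives \eqref{star}.

Given $v\in X$, define
\[y=A_{a/G}v,\qquad z=v+A_av+A_{aG}y+\I(1_JG''y).\]
By \eqref{star} and Lemma \ref{coef}, $\nm y_X+\nm z_X\le C(R)\nm v_X$ for $T\le T(R,\Lambda)$. Since $2G'=aG$, on $J$ we have
\[L(Gy)=av_x+aGy_x+G''y,\qquad Gy|_{t=0}=0.\]
Hence $z=v+Gy$ on $J$. It follows that $A_az=A_av+A_{aG}y+\I(1_JaG'y)$, that is,
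\[(1-A_a)z=v+\I\big(1_J(G''-aG')y\big).\]
The last term has norm at most $C(R,\Lambda)T^{1/4}\nm v_X$. A Neumann series now gives a right inverse of $1-A_a$ with norm at most $C(R)$.

Finally, suppose that $z=A_az$. Then $\zeta=z/G\in C(J;L^2)$ solves $L\zeta=G^{-1}(aG'-G'')\zeta$ on $J$, with $\zeta(0)=0$. The potential is bounded, so $\zeta=0$ on $J$ by Gronwall's inequality. Thus $z=A_az=0$, and $1-A_a$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Given $\phi\in H^s$ and $\Lambda\ge1$, take $w_0=P_{\le\Lambda}\phi$ and $\vartheta=\Lambda^{\sigma-s}$. Then $\nm{w_0}_{H^\omega}\le R:=1+C\nm\phi_{H^s}$, and
\begin{equation}\label{tail}
\nm{\phi-w_0}_{H^\omega}\lesssim\Lambda^{\sigma-s}\nm{P_{>\Lambda}\phi}_{H^s}.
\end{equation}
With $u=w+z$, the equation $u=e^{it\Delta}u_0+\N_J(u)$ becomes
\begin{equation}\label{fix}
z=\big(1-D\N_J(w)\big)^{-1}\Big[e^{it\Delta}u_0-w+\N_J(w+z)-D\N_J(w)z\Big].
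\end{equation}
For $T\le T(R,\Lambda)$ we have $\nm w_X\lesssim R$. By Theorem \ref{multi} and Lemma \ref{inv}, the right side of \eqref{fix} has Lipschitz constant at most $C(R)\rho$ on the ball $\nm z_X\le\rho\le1$. By \eqref{wsmall}, its norm at $z=0$ is at most
\[C(R)\nm{u_0-w_0}_{H^\omega}+C(R,\Lambda)T^{1/2}.\]
We choose in turn $\rho=\rho(R)$, then $\varepsilon=\varepsilon(R)\ll\rho$, then $\Lambda$ so that $\nm{\phi-w_0}_{H^\omega}<\varepsilon$, and finally $T$. The right side of \eqref{fix} is then a contraction of the ball whenever $\nm{u_0-w_0}_{H^\omega}<\varepsilon$. It is a polynomial in $(u_0,z)$, so the fixed point is real analytic in $u_0$. If $s>\sigma$, then \eqref{tail} lets us choose $\Lambda$, and hence $T$, in terms of $R$ alone.

For uniqueness, let $u\in X$ be any solution near $t=0$ with datum $u_0$. For small $T$, the function $u^J=e^{it\Delta}u_0+\N_J(u)$ equals $u$ on $J$, so $u^J-w$ solves \eqref{fix}. Moreover $\nm{\N_J(u)}_X\to0$ as $T\to0$. This is clear for band-limited $u$, and it follows in general from density and the uniform bounds on $\N_J$. Therefore $\nm{u^J-w}_X\le\rho$ for small $T$, and $u^J-w$ is the fixed point found above. So two solutions with the same datum agree near $t=0$. By time translation and continuity, they agree on their common interval of existence.
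\end{proof}

\section{The Proof of Theorem \ref{T2}}\label{S5}

Under the hypothesis on $P$, the constants in Theorem \ref{multi} do not depend on $J$. Define $\N(u)$ to be equal to $\N_J(u)$ on each bounded interval $J\ni0$. We let $J$ increase to $\R$ in the multilinear estimates, using the lower semicontinuity of the $S$ norm and the fact that step V above is global in time. This shows that $\N$ is a continuous polynomial map on $X$, with
\[\nm{\N(u)-\N(v)}_X\lesssim\big(\nm u_X+\nm v_X\big)^3\nm{u-v}_X\]
on the unit ball.

Let $\nm{u_0}_{H^\sigma}<\varepsilon$, and choose $\vartheta$ so small that $\nm{u_0}_{H^\omega}\lesssim\varepsilon$. For small $\varepsilon$, independent of $\vartheta$, the map $u\mapsto e^{it\Delta}u_0+\N(u)$ is a contraction on a ball of radius $C\varepsilon$ in $X$. This gives the global solution and its analytic dependence on $u_0$.

The variation bound of Theorem \ref{lin} also passes to the limit, so
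\[\sum_N\omega(N)^2\Var\big(e^{-it\Delta}P_N\N(u)\big)^2<\infty .\]
By Lemma \ref{str}, each dyadic piece of $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\pm\infty$. Since $u\in X$, the high-frequency tails are small in $H^s$, uniformly in $t$. Hence $e^{-it\Delta}u(t)$ converges in $H^s$.\qed

\section{The Proof of Theorem \ref{T3}}\label{S6}

Let $\phi\in H^\infty$. On any fixed bounded time interval, Theorem \ref{multi} and the contraction principle show that the solution with datum $\epsilon\phi$ exists and is analytic in $\epsilon$ for small real $\epsilon$. Its coefficient of $\epsilon^m$ is $A(\phi)+cB(\phi)$, where $A$ does not depend on $c$ and
\[B(\phi)=\I\,\mathsf M_{m,k}(e^{it\Delta}\phi).\]
If the flow is $C^m$ in $H^s$ on $J$ for two values of $c$, then subtracting the two $m$-th derivatives at the origin gives
\begin{equation}\label{B}
\sup_{t\in J}\nm{B(\phi)(t)}_{H^s}\lesssim\nm\phi_{H^s}^m .
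\end{equation}
It suffices to disprove \eqref{B}.

Let $\hat\phi\ge0$ be bounded, with compact support in $(0,\infty)$. Up to a constant,
\[|\widehat{B(\phi)}(t,\xi)|=\Big|\int_{\xi+\xi_1=\xi_2+\dots+\xi_m}\int_0^te^{it'\Omega}\,dt'\ \xi_1\cdots\xi_k\prod_{j=1}^m\hat\phi(\xi_j)\Big|,\qquad\Omega=\xi^2+\xi_1^2-\sum_{j\ge2}\xi_j^2 .\]
Suppose that $|t\Omega|\le1$ for all frequencies contributing to a given $\xi$. The integrand then has positive real part, and we get a lower bound by keeping any part of the domain of integration.

For $0<\nu\le N$ and $3\le n\le m$, take
\[\hat\phi=N^{-s}\nu^{-1/2}1_{[N,N+\nu]}+1_{[1,2]},\]
with the second term omitted if $n=m$. If $n<m$ we take $\nu$ large. Then $\nm\phi_{H^s}\sim1$. Keep the region where $\xi_1,\dots,\xi_n\in[N,N+\nu]$ and the other variables lie in $[1,2]$. For $\xi$ in the interval of length $\nu/2$ centered at $(n-2)(N+\nu/2)$, this region has measure comparable to $\nu^{n-1}$. Provided that $|t\Omega|\le1$ for these $\xi$, we obtain
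\begin{equation}\label{low}
\nm{B(\phi)(t)}_{H^s}\gtrsim t\,N^{\min(n,k)-(n-1)s}\,\nu^{(n-1)/2}.
\end{equation}
We make three choices of the parameters and let $N\to\infty$.

\medskip\noindent
I). \emph{$m=n=3$ and $\nu=1$.} Here $|\Omega|=2|\xi_2-\xi_1||\xi_3-\xi_1|\le2\nu^2$, so we can take $t$ small and fixed. Then \eqref{B} and \eqref{low} force $s\ge k/2$.

\medskip\noindent
II). \emph{$m\ge4$, $n=3$ and $\nu=N^{1/2}$.} For $\xi\in[N,N+\nu]$, the two sides of $\xi+\xi_1=\xi_2+\dots+\xi_m$ contain the same number of frequencies near $N$. Write each of these as $N+\zeta$. The signed sum of the $\zeta$'s is $O(1)$, so $\Omega=O(N+\nu^2)=O(N)$. Taking $t$ to be a small multiple of $N^{-1}$ forces
\[s\ge\frac{2\min(3,k)-1}4 .\]

\medskip\noindent
III). \emph{$3\le n\le m$ and $\nu=N$.} Now $\Omega=O(N^2)$. Taking $t$ to be a small multiple of $N^{-2}$ forces $s\ge\gamma(n,k)$, with $\gamma$ as in \eqref{gam}.

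\medskip
For every $(m,k)\ne(4,0)$, the largest of these lower bounds is $s(m,k)$. This proves (A).

For (B) with $m=3$, take $N=1$, $n=3$ and $t=\nu^{-2}/2$ in \eqref{low}. The right side is comparable to $\nu^{-1}$, which is unbounded as $\nu\to0$. For $(m,k)=(4,0)$, take $\hat\phi=\nu^{-1/2}1_{[\nu,2\nu]}$ and let $t$ be a small multiple of $\nu^{-2}$. The same computation gives $\nm{B(\phi)(t)}_{H^s}\gtrsim t\nu^{3/2}\sim\nu^{-1/2}$, while $\nm\phi_{H^s}\sim1$. In both cases \eqref{B} fails on $[0,\infty)$.\qed

\end{document}
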